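\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{step}{Step}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ve}{\varepsilon}
\newcommand{\del}{\partial}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{Non-convexity of higher order functionals\\ on Wasserstein spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We consider integral functionals of a probability density and finitely many of its derivatives. In dimension at least two, we prove that such a functional can be semiconvex along Wasserstein geodesics only if all the derivatives can be removed by integration by parts. This gives a negative answer, for integral functionals in higher dimensions, to a problem going back to Villani, which Carrillo and Slep\v{c}ev solved affirmatively in dimension one. It follows that none of the associated gradient flow equations of order higher than two is contractive in the Wasserstein distance, even up to an exponential factor.
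\end{abstract}

\section{Introduction}

This article shows that, in dimension $n\ge2$, no functional
\begin{equation}\label{eq:intro}
E(\rho)=\int F\big(x,\rho,\nabla\rho,\ldots,D^k\rho\big)\,dx
\end{equation}
which really depends on derivatives of the density $\rho$ is convex along $L^2$-Wasserstein geodesics, even up to a quadratic error. The conclusion is false for $n=1$. The obstruction in higher dimensions comes from geodesics which stretch one direction and compress another.

McCann \cite{Mc} found the three basic classes of geodesically convex (or \emph{displacement convex}) functionals: internal, potential and interaction energies. Their importance for evolution equations is that $K$-convexity yields the \emph{$K$-contraction}
\[ W_2(\mu_t,\nu_t)\le e^{-Kt}W_2(\mu_0,\nu_0) \]
of the gradient flow, and hence uniqueness and stability (\cite{Ot2}, \cite{AGS}). For internal energies the picture is now very precise. Bolley and Carrillo \cite{BC} showed that McCann's condition is also necessary for contraction. Han and Zhu \cite{HZ} proved the corresponding equivalence for proximal maps, and Huang and Liu \cite{HL} determined the exponents $p$ for which the porous medium flow contracts $W_p$.

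None of these energies contains a derivative of the density. Many equations of higher order, however, are Wasserstein gradient flows of functionals \eqref{eq:intro}. The Dirichlet energy gives a thin film equation \cite{Ot1}, the Fisher information gives the quantum drift-diffusion equation \cite{GST}, and a whole family lies between the two \cite{MMS}. Villani \cite[Open Problem~5.17]{Vi} asked for displacement convex functionals beyond McCann's classes. Carrillo and Slep\v{c}ev \cite{CS} found examples of first order on the circle, such as $\int|(1/\rho)'|^2\,dx$. In terms of the inverse distribution function $X$, which moves linearly along geodesics, this is the convex functional $\int (X'')^2/X'$. To our knowledge it has remained open whether any example of the form \eqref{eq:intro} exists for $n\ge2$. We prove that there is none.

\begin{theorem}\label{th:main}
Let $\Omega\subset\R^n$ be open with $n\ge2$, and let $F$ be a smooth Lagrangian of any order on $\Omega$. If $E$ is $K$-convex for some $K\in\R$, then there is a smooth function $U$ on $\Omega\times(0,\infty)$ such that $F$ and $U(x,\rho)$ define the same functional. If $F$ is independent of $x$, then so is $U$.
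\end{theorem}

The terms are defined in Section~\ref{sc:prel}. The Lagrangian is given only for $\rho>0$, and we assume no homogeneity, symmetry, sign or growth condition. Convexity is required only along compactly supported deformations of smooth positive densities. Thus the theorem applies equally to $\R^n$, to bounded domains and to flat tori. For integrands which are merely continuous we have the following.

\begin{theorem}\label{th:cont}
Let $n\ge2$ and let $F$ be a continuous Lagrangian of order $k\ge1$. If $E$ is $K$-convex for some $K\in\R$, then $F$ is affine along every line $D^k\rho+\R\,\xi^{\otimes k}$, $\xi\in\R^n$, the other variables being fixed. In particular, if $k=1$, then $F=U(x,\rho)+\ip{b(x,\rho)}{\nabla\rho}$.
\end{theorem}

For instance, $\int a(\rho)\|\nabla\rho\|^q\,dx$ is not $K$-convex for any norm, any $q>0$ and any continuous $a\not\equiv0$. For the gradient flow equation
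\begin{equation}\label{eq:flow}
\del_t\rho=\dv\Big(\rho\,\nabla\frac{\delta E}{\delta\rho}\Big),
\end{equation}
we obtain a non-contraction result whose precise formulation is given in Section~\ref{sc:appl}.

\begin{corollary}\label{cr:flow}
Let $n\ge2$ and let $F$ be smooth. If \eqref{eq:flow} has order higher than two, then it has no $K$-contractive family of solutions for any $K\in\R$.
\end{corollary}

Our strategy resembles the proof by Ohta and Sturm \cite{OS} that the heat flow on a non-Euclidean Minkowski space is not contractive. They reduce contraction to an inequality along a single geodesic, evaluate it on a specially shaped profile carried by affine maps, and then magnify the defect until it exceeds any $K$. Their magnification is a dilation, which relies on homogeneity and is not available for a general $F$. We instead keep an affine geodesic fixed and magnify a fine ripple carried by it. The new point is to choose the geodesic so that the ripple is absent at time $0$, while at time $1/4$ it is at least as strong as at time $1$ and lies on the same background density. The energy of the ripple is then compared with itself, so the growth of $F$ plays no role. Testing with oscillations is, of course, the classical way of deriving the Legendre--Hadamard condition (see \cite{Da}).

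Section~\ref{sc:prel} fixes the setting. In Section~\ref{sc:rip} we introduce the excess energy of ripples and compute it for continuous Lagrangians. Section~\ref{sc:smooth} treats smooth Lagrangians, whose effective order may be lower than the apparent one. Both theorems are proved in Section~\ref{sc:proof}. Section~\ref{sc:appl} contains the applications to gradient flows and to $L^p$-Wasserstein spaces over Minkowski spaces. In the Appendix we show that convexity can be recovered by imposing a smallness constraint.

\section{Preliminaries}\label{sc:prel}

We refer to \cite{Vi} and \cite{AGS} for optimal transport. Throughout, $n\ge2$ and $\Omega\subset\R^n$ is a nonempty open set.

\subsection{Integral functionals}

Let $J_k$ be the set of families of real numbers $z=(z_\alpha)_{|\alpha|\le k}$ with $z_0>0$. The \emph{$k$-jet} of a smooth positive function $\rho$ is $j^k\rho(x):=(\del^\alpha\rho(x))_{|\alpha|\le k}\in J_k$. For $\xi\in\R^n$ and $m\ge1$, we denote by $\xi^{\otimes m}$ the family with entries $\xi^\alpha$ for $|\alpha|=m$ and $0$ otherwise. These families span the components of order $m$.

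A \emph{Lagrangian of order $k$} is a continuous function $F:\Omega\times J_k\to\R$. We write $F[\rho](x):=F(x,j^k\rho(x))$.

Fix a measure $\mu_*\in\cP_2(\R^n)$ whose restriction to $\Omega$ has a smooth positive density $\rho_*$. Let $\cD$ be the set of positive functions $\rho$ on $\Omega$ such that $\rho-\rho_*\in C_c^\infty(\Omega)$ and $\int(\rho-\rho_*)\,dx=0$. We identify $\rho\in\cD$ with the probability measure $\mu_*+(\rho-\rho_*)\,dx$. The functional defined by $F$ is
\begin{equation}\label{eq:E}
E(\rho):=\int_\Omega\big(F[\rho]-F[\rho_*]\big)\,dx,\qquad\rho\in\cD.
\end{equation}
When $F[\rho_*]$ is integrable, this differs from \eqref{eq:intro} by a constant.

\subsection{Wasserstein geodesics}

We call $(\rho,\varphi)\in\cD\times C_c^\infty(\Omega)$ an \emph{admissible pair} if $I+D^2\varphi>0$ everywhere. Put
\[ T_s:=\mathrm{id}+s\nabla\varphi,\quad M_s:=I+sD^2\varphi,\quad \rho_s:=(T_s)_\sharp\rho,\quad W^2:=\int|\nabla\varphi|^2\rho\,dx. \]
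The set of $s$ for which $M_s>0$ everywhere is an open interval containing $[0,1]$. For such $s$, the map $T_s$ is a diffeomorphism of $\R^n$ which is the identity outside $\supp\varphi$, so that $\rho_s\in\cD$. As $T_1$ is the gradient of a smooth convex function, $(\rho_s)_{s\in[0,1]}$ is the unique minimal geodesic between its endpoints, and $W_2(\rho_0,\rho_1)=W$.

Define $\varphi_s\in C_c^\infty(\Omega)$ by $\varphi_s\circ T_s:=\varphi+s|\nabla\varphi|^2/2$. Then $\nabla\varphi_s\circ T_s=\nabla\varphi$. Hence, for $s<s'$ in the above interval,
\begin{equation}\label{eq:restart}
T_{s'}\circ T_s^{-1}=\mathrm{id}+(s'-s)\nabla\varphi_s.
\end{equation}
The Jacobian matrix $M_{s'}M_s^{-1}$ of this map is positive definite. Therefore the segment from $\rho_s$ to $\rho_{s'}$ is generated by the admissible pair $(\rho_s,(s'-s)\varphi_s)$.

\begin{definition}[$K$-convexity]\label{df:conv}
We say that $E$ is \emph{$K$-convex} if, for all admissible pairs and all $s\in[0,1]$,
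\begin{equation}\label{eq:conv}
E(\rho_s)\le(1-s)E(\rho_0)+sE(\rho_1)-\frac K2s(1-s)W^2.
\end{equation}
\end{definition}

By \eqref{eq:restart}, $E(\rho_s)-KW^2s^2/2$ is then convex on the whole interval where $M_s>0$.

\begin{remark}
This is weaker than the usual notion. If some geodesically $K$-convex functional on $\cP_2(\R^n)$ agrees with $E$ on $\cD$ up to a finite constant, then \eqref{eq:conv} holds. The same is true on a flat torus, where we take a small cube as $\Omega$ and extend $\varphi$ periodically (see \cite{Co}).
\end{remark}

Admissible pairs can be prescribed near a point.

\begin{lemma}\label{lm:ext}
Let $\bar\rho>0$ and $\bar\varphi$ be smooth near $x_0\in\Omega$, with $\bar\varphi(x_0)=0$, $\nabla\bar\varphi(x_0)=0$ and $I+D^2\bar\varphi(x_0)>0$. Then some admissible pair coincides with $(\bar\rho,\bar\varphi)$ near $x_0$. In particular, every jet at every point is attained by an element of $\cD$.
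\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(\Omega\setminus\{x_0\})$ of integral one. For a cut-off function $0\le\eta\le1$ equal to $1$ near $x_0$, set
\[ \rho:=\rho_*+\eta(\bar\rho-\rho_*)-\zeta\int\eta(\bar\rho-\rho_*)\,dx. \]
This belongs to $\cD$ if $\supp\eta$ is small.

Next choose $R>0$ and $c\in(0,1)$ with $I+D^2\bar\varphi\ge cI$ on $\overline B(x_0,R)\subset\Omega$. Let $\omega:\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\omega_\ve(x):=\omega(\ve\log(|x-x_0|/R))$ and $\varphi:=\omega_\ve\bar\varphi$. Since $\bar\varphi=O(|x-x_0|^2)$ and $\nabla\bar\varphi=O(|x-x_0|)$, we have $D^2\varphi=\omega_\ve D^2\bar\varphi+O(\ve)$ uniformly. Thus $I+D^2\varphi>0$ for small $\ve$.
\end{proof}

\section{Ripples along geodesics}\label{sc:rip}

Fix an admissible pair $(\rho,\varphi)$, a unit vector $e$ and $\chi\in C_c^\infty(\Omega)$. For $g\in C^\infty(\R)$ we set
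\[ \varphi^g(x):=\varphi(x)+\chi(x)\,g(\ip ex). \]
The pair $(\rho,\varphi^g)$ is admissible if $\|g\|_{C^2}$ is small, and we denote the associated objects by $T_s^g$, $M_s^g$ and $\rho_s^g$. The initial density does not depend on $g$. For $s\in[0,1]$, we define two functions of $y=T_s(x)$ by
\begin{equation}\label{eq:xib}
\xi_s(y):=M_s(x)^{-1}e,\qquad b_s(y):=s\,\rho_s(y)\,\chi(x)\,\ip{\xi_s(y)}{e}.
\end{equation}
They describe the wave vector and the amplitude of the ripple at time $s$.

\begin{lemma}\label{lm:jet}
Let $l\ge1$. The quantities $T_s^g(x)$, $M_s^g(x)$ and $j^l\rho_s^g(T_s^g(x))$ are smooth functions of $x$ and of the values of $g,g',\ldots,g^{(l+2)}$ at $\ip ex$. If these values are $(0,\ldots,0,w)$, then $T_s^g(x)=y$, $M_s^g(x)=M_s(x)$ and
\begin{equation}\label{eq:jet}
j^l\rho_s^g(y)=j^l\rho_s(y)-w\,b_s(y)\,\xi_s(y)^{\otimes l}.
\end{equation}
\end{lemma}

\begin{proof}
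The change of variables formula and the chain rule give
\begin{equation}\label{eq:chain}
(\del^\alpha\rho_s^g)\circ T_s^g=\big((M_s^g)^{-1}\nabla\big)^\alpha\Big(\frac{\rho}{\det M_s^g}\Big),
\end{equation}
which proves the first assertion. In the situation of the second, the derivatives of $M_s^g-M_s$ of order less than $l$ vanish at $x$, while $\del^\beta(M_s^g-M_s)=s\chi w\,e^\beta\,e\otimes e$ for $|\beta|=l$. For $|\alpha|\le l$, a derivative of $M_s^g$ of order $l$ occurs in \eqref{eq:chain} only when $|\alpha|=l$ and all the derivatives fall on the determinant. Now $\del^\beta(\rho/\det M_s)$ changes by
\[ -\frac{\rho}{\det M_s}\tr\big(M_s^{-1}s\chi w\,e\otimes e\big)\,e^\beta=-w\,b_s\,e^\beta. \]
The $l$ factors $M_s^{-1}$ replace $e$ with $\xi_s$, and \eqref{eq:jet} follows.
\end{proof}

We use the profiles $g_\delta(t):=\delta^{l+2}\cos(t/\delta)$. As $\delta\downarrow0$ they tend to zero in $C^{l+1}$, while $g_\delta^{(l+2)}$ is a translate of $\cos(t/\delta)$.

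\begin{definition}[Excess functions]\label{df:exc}
A continuous function $A:\Omega\times J_l\times\R^n\times\R\to\R$ is an \emph{excess function of order $l$} for $E$ if it has the following properties.
\begin{itemize}
\item[(a)] $A(x,z,\xi,a)$ is even in $a$, vanishes for $a=0$, and satisfies $A(x,z,c\xi,a)=A(x,z,\xi,c^la)$ for $c>0$.
\item[(b)] For all $(\rho,\varphi)$, $e$, $\chi$ as above and all $s\in[0,1]$,
\begin{equation}\label{eq:exc}
\lim_{\delta\downarrow0}E(\rho_s^{g_\delta})-E(\rho_s)
=X_s(\chi):=\int_\Omega A\big(y,j^l\rho_s(y),\xi_s(y),b_s(y)\big)\,dy.
\end{equation}
\end{itemize}
We call $A$ \emph{convex} if it is convex in $a$.
\end{definition}

A convex excess function is nonnegative and nondecreasing in $|a|$. The integral $X_s(\chi)$ makes sense for bounded Borel $\chi$ with compact support in $\Omega$. It is continuous under bounded a.e.\ convergence with supports in a fixed compact set. Hence inequalities for $X_s(\chi)$ with constants independent of $\chi$ extend to such $\chi$.

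For a continuous function $f:\R\to\R$, put
\[ \widehat f(a):=\frac1{2\pi}\int_0^{2\pi}f(a\cos\tau)\,d\tau-f(0). \]
If $f$ is convex, then so is $\widehat f$. In that case $\widehat f\equiv0$ forces $f$ to be affine, as one sees by subtracting a supporting line at $0$.

\begin{proposition}[Continuous Lagrangians]\label{pr:cont}
Let $F$ have order $k\ge1$, and put $f_{x,z,\xi}(a):=F(x,z+a\xi^{\otimes k})$. Then $A(x,z,\xi,a):=\widehat f_{x,z,\xi}(a)$ is an excess function of order $k$. If $E$ is $K$-convex, then every $f_{x,z,\xi}$ is convex, and hence so is $A$.
\end{proposition}

\begin{proof}
Property (a) is clear. Changing variables, we have
\begin{equation}\label{eq:lagr}
E(\rho_s^g)-E(\rho_s)=\int_{\supp\chi}\big\{F[\rho_s^g]\circ T_s^g\cdot\det M_s^g-F[\rho_s]\circ T_s\cdot\det M_s\big\}\,dx.
\end{equation}
Take $g=g_\delta$ with $l=k$. By Lemma~\ref{lm:jet} and uniform continuity on compact sets, we may replace $g_\delta,\ldots,g_\delta^{(k+1)}$ by $0$ at the cost of an error $o(1)$. Then \eqref{eq:jet} and averaging over the fast periodic variable give \eqref{eq:exc}.

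Suppose that $E$ is $K$-convex, and take $\varphi=0$. For small $\delta$ the geodesic $\rho_s^{g_\delta}$ is defined on $[-1,1]$, and its length tends to zero. Therefore
\[ 2E(\rho)\le E(\rho_1^{g_\delta})+E(\rho_{-1}^{g_\delta})+o(1). \]
Reversing time amounts to replacing $\chi$ by $-\chi$, so that $X_1(\chi)\ge0$. Let $\chi$ be $a/\rho$ times the indicator function of a small ball. Shrinking the ball and using Lemma~\ref{lm:ext}, we find $A\ge0$.

Thus each $f=f_{x,z,\xi}$ satisfies $f(t)\le(2\pi)^{-1}\int_0^{2\pi}f(t+a\cos\tau)\,d\tau$ for all $t$ and $a$. If $f$ exceeded its chord over some interval, this would fail for small $a$ at the leftmost maximum point of the difference. Hence $f$ is convex.
\end{proof}

\section{Excess functions of smooth Lagrangians}\label{sc:smooth}

Proposition~\ref{pr:cont} is not enough for Theorem~\ref{th:main}. For example, the second order excess of $\rho\det D^2\rho$ vanishes, although this functional does depend on derivatives. We therefore read off the correct order from the Euler--Lagrange expression. In this section $F$ is smooth and $E$ is $K$-convex. When taking variations, we use \eqref{eq:E} also without the mass constraint.

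\subsection{The principal symbol}

The Euler--Lagrange expression and its linearization are
\[ \Lambda[\rho]:=\sum_{|\alpha|\le k}(-\del)^\alpha\big(F_{z_\alpha}[\rho]\big),\qquad
L_\rho h:=\sum_\alpha\Lambda_{z_\alpha}[\rho]\,\del^\alpha h. \]
For $h,h'\in C_c^\infty(\Omega)$ we have $E'(\rho)(h)=\int\Lambda[\rho]h\,dx$ and $E''(\rho)(h,h')=\int hL_\rho h'\,dx$. In particular, $L_\rho$ is symmetric.

For the rest of this section, \emph{we assume that $\Lambda$ depends on some $z_\alpha$ with $\alpha\ne0$}. Let $N\ge1$ be the highest order of such a variable. Taking the adjoint multiplies the principal part of a real operator of order $N$ by $(-1)^N$. Hence $N=2l$ with $1\le l\le k$, and
\[ \sigma(x,z;\xi):=(-1)^l\sum_{|\alpha|=2l}\Lambda_{z_\alpha}(x,z)\,\xi^\alpha,\qquad z\in J_{2l}, \]
does not vanish identically.

We need two elementary formulas. First, let $P=\sum_{|\alpha|\le2l}p_\alpha\del^\alpha$ have smooth coefficients, and let $\theta$ be a smooth function without critical points. Suppose that $h_\delta=\delta^l\{u_\delta\cos(\theta/\delta)+v_\delta\sin(\theta/\delta)\}$, where $u_\delta\to u$ and $v_\delta\to0$ in $C_c^\infty(\Omega)$. Then
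\begin{equation}\label{eq:osc}
\lim_{\delta\downarrow0}\int h_\delta Ph_\delta\,dx=\frac{(-1)^l}2\int u^2\sum_{|\alpha|=2l}p_\alpha(\nabla\theta)^\alpha\,dx.
\end{equation}
Indeed, only the terms in which $2l$ derivatives fall on the trigonometric factor survive, and $\cos^2(\theta/\delta)$ converges weakly to $1/2$.

Second, let $v$ be a smooth vector field with compact support in $\Omega$, and put $\rho^\ve:=(\mathrm{id}+\ve v)_\sharp\rho$ and $h:=\dv(\rho v)$. Differentiating $\int\zeta\rho^\ve\,dx=\int\zeta(x+\ve v)\rho\,dx$ at $\ve=0$ gives $\del_\ve\rho^\ve=-h$ and $\int\zeta\,\del_\ve^2\rho^\ve\,dx=\int D^2\zeta(v,v)\rho\,dx$. Consequently
\begin{equation}\label{eq:2var}
\frac{d^2}{d\ve^2}\Big|_{\ve=0}E(\rho^\ve)=\int hL_\rho h\,dx+\int D^2\big(\Lambda[\rho]\big)(v,v)\,\rho\,dx.
\end{equation}

\begin{lemma}\label{lm:symb}
The symbol $\sigma$ is nonnegative, and it does not depend on the variables $z_\alpha$ with $|\alpha|>l$.
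\end{lemma}

\begin{proof}
Fix $\rho\in\cD$, $\chi\in C_c^\infty(\Omega)$ and a unit vector $\xi$. If $v$ is the gradient of a test function, then \eqref{eq:2var} is at least $K\int|v|^2\rho\,dx$. Take $v=\nabla(\delta^{l+2}\chi\cos(\ip\xi x/\delta))$, which tends to zero uniformly. Then \eqref{eq:osc} applies to $h$ with $u=-\rho\chi$ and yields
\[ \int\rho^2\chi^2\,\sigma(x,j^{2l}\rho;\xi)\,dx\ge0. \]
As $\chi$ and the jet of $\rho$ are arbitrary, $\sigma\ge0$.

For the second assertion we use the symmetry of the fourth variation of $E$. Put
\[ h_\delta:=\delta^l\chi\cos(\ip\xi x/\delta),\qquad S(\rho):=\frac12\int\chi^2\sigma(x,j^{2l}\rho;\xi)\,dx. \]
For test functions $u,w$, the operator $L''(u,w):=\del_a\del_b|_{a=b=0}L_{\rho+au+bw}$ has order at most $2l$. Computing $E''''(\rho)(h_\delta,h_\delta,u,w)$ in two ways and applying \eqref{eq:osc}, we obtain
\begin{equation}\label{eq:4var}
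\int u\,L''(h_\delta,h_\delta)w\,dx=\int h_\delta\,L''(u,w)h_\delta\,dx\ \longrightarrow\ S''(\rho)(u,w)
\end{equation}
as $\delta\downarrow0$. Replace $u$ by $u\exp(-t\ip\eta x)$ and $w$ by $w\exp(t\ip\eta x)$, where $\eta\in\R^n$ and $t\in\R$. For each $\delta$, the left hand side of \eqref{eq:4var} becomes a polynomial in $t$ of degree at most $2l$. The same is then true of its pointwise limit.

Suppose that $\sigma$ involves only variables of order at most $m$, where $m>l$. The coefficient of $t^{2m}$ in the limit is
\[ \frac{(-1)^m}2\int\chi^2uw\sum_{|\alpha|=|\beta|=m}\sigma_{z_\alpha z_\beta}(x,j^{2l}\rho;\xi)\,\eta^{\alpha+\beta}\,dx, \]
and it must vanish. Thus $\sigma(x,\cdot\,;\xi)$ is affine on every line $z+\R\,\eta^{\otimes m}$. Being nonnegative, it is constant on these lines, so it is independent of the variables of order $m$. We conclude by descending induction from $m=2l$.
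\end{proof}

\subsection{Reduction to one variable}

From now on we regard $\sigma$ as a function of $z\in J_l$.

\begin{proposition}[Smooth Lagrangians]\label{pr:smooth}
Define $f=f_{x,z,\xi}$ by
\[ f''(a)=\sigma(x,z+a\xi^{\otimes l};\xi),\qquad f(0)=f'(0)=0. \]
Then $A(x,z,\xi,a):=\widehat f_{x,z,\xi}(a)$ is a convex excess function of order $l$.
\end{proposition}

\begin{proof}
Convexity follows from $\sigma\ge0$, and (a) follows from the $2l$-homogeneity of $\sigma$ in $\xi$.

To prove (b), fix $(\rho,\varphi)$, $e$, $\chi$ and $s$, and write $x=te+x'$ with $x'\perp e$. Integrating \eqref{eq:lagr} first in $x'$, we obtain
\begin{equation}\label{eq:1d}
H(g):=E(\rho_s^g)-E(\rho_s)=\int_\R G\big(t,g(t),\ldots,g^{(m)}(t)\big)\,dt
\end{equation}
for $\|g\|_{C^2}<\ve_0$, with $m=k+2$. Here $G(t,g_0,\ldots,g_m)$ is smooth, is defined whenever $|g_0|,|g_1|,|g_2|<\ve_0$, and vanishes for $t$ outside a compact set. We claim that, after decreasing $\ve_0$, there is such a representation with $m=l+2$.

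Suppose that \eqref{eq:1d} holds for some $m\ge l+2$. For $\beta\in C_c^\infty(\R)$ put $\gamma_\delta(t):=\delta^m\beta(t)\cos(t/\delta)$. Writing $G_{mm}:=\del^2G/\del g_m^2$, we have
\begin{equation}\label{eq:H1}
\lim_{\delta\downarrow0}H''(g)(\gamma_\delta,\gamma_\delta)=\frac12\int G_{mm}[g]\,\beta^2\,dt.
\end{equation}
On the other hand, $T_s^{g+\ve\gamma_\delta}=(\mathrm{id}+\ve v)\circ T_s^g$, where $v\circ T_s^g=s\nabla(\chi\gamma_\delta)$. So $H''(g)(\gamma_\delta,\gamma_\delta)$ is also given by \eqref{eq:2var} at $\rho_s^g$. The second term of \eqref{eq:2var} tends to zero, since $v=O(\delta^{m-1})$. Let $\xi_s^g$ and $b_s^g$ be defined by \eqref{eq:xib} for the pair $(\rho,\varphi^g)$, and put $\theta(y):=\ip e{(T_s^g)^{-1}(y)}$. Then $\nabla\theta=\xi_s^g$ and
\[ \dv(\rho_s^gv)=\delta^{m-2}\{u_\delta\cos(\theta/\delta)+v_\delta\sin(\theta/\delta)\}, \]
where $u_\delta\to-b_s^g\,\beta(\theta)$ and $v_\delta\to0$ in $C_c^\infty(\Omega)$. We compare \eqref{eq:osc} with \eqref{eq:H1} and use that $\beta$ is arbitrary. If $m>l+2$, this gives $G_{mm}[g]=0$. If $m=l+2$, it gives
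\begin{equation}\label{eq:Gmm}
G_{mm}[g](t)=\int_{e^\perp}\Big\{\sigma\big(\cdot\,,j^l\rho_s^g;\xi_s^g\big)\,(b_s^g)^2\Big\}\big(T_s^g(x)\big)\,\det M_s^g(x)\,dx'.
\end{equation}

Every jet $(g_0,\ldots,g_m)$ with sufficiently small $g_0,g_1,g_2$ is attained at any given $t$ by some $g$ with $\|g\|_{C^2}<\ve_0$. Indeed, multiply the quadratic part of the Taylor polynomial by a fixed cut-off function, and the remaining part by a very narrow one. Hence, if $m>l+2$, then after decreasing $\ve_0$ we have $G=G^0+G^1g_m$ with $G^0,G^1$ independent of $g_m$. Subtract from $G$ the total $t$-derivative of
\[ \int_0^{g_{m-1}}G^1(t,g_0,\ldots,g_{m-2},r)\,dr. \]
This function vanishes for $t$ outside a compact set, so \eqref{eq:1d} is preserved, while the order is reduced by one. The claim follows by iteration.

Now let $m=l+2$, and evaluate \eqref{eq:Gmm} at the jet $(0,\ldots,0,w)$. By Lemma~\ref{lm:jet} and the definition of $f$,
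\[ G_{mm}(t,0,\ldots,0,w)=\frac{\del^2}{\del w^2}\int_{e^\perp}f_{y,j^l\rho_s(y),\xi_s(y)}\big(-w\,b_s(y)\big)\det M_s(x)\,dx', \]
where $y=T_s(x)$. Thus $G(t,0,\ldots,0,w)$ differs from the last integral by $G(t,0,\ldots,0)+c(t)w$ for some function $c$. Moreover, $\int G(t,0,\ldots,0)\,dt=H(0)=0$. Since
\[ \lim_{\delta\downarrow0}H(g_\delta)=\int_\R\frac1{2\pi}\int_0^{2\pi}G(t,0,\ldots,0,\cos\tau)\,d\tau\,dt, \]
we obtain \eqref{eq:exc}.
\end{proof}

\section{Non-convexity of higher order functionals}\label{sc:proof}

Both theorems will follow from the next proposition. This is where $n\ge2$ is used.

\begin{proposition}\label{pr:zero}
If $E$ is $K$-convex, then every convex excess function of order $l\ge1$ for $E$ vanishes identically.
\end{proposition}

Let $A$ be such a function, and fix an admissible pair and $\kappa\in(0,1)$. Apply \eqref{eq:conv} at $s=\kappa$ to the pair $(\rho,\varphi^{g_\delta})$, and let $\delta\downarrow0$. We obtain
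\begin{equation}\label{eq:key}
X_\kappa(\chi)\le\kappa X_1(\chi)+C,
\end{equation}
where
\[ C:=(1-\kappa)E(\rho_0)+\kappa E(\rho_1)-E(\rho_\kappa)-\frac K2\kappa(1-\kappa)W^2. \]
The constant $C$ absorbs both $K$ and the effect of the cut-offs in Lemma~\ref{lm:ext}. It may be very large, but \emph{it does not depend on $\chi$}. In particular, \eqref{eq:key} holds for all bounded Borel $\chi$ with compact support in $\Omega$.

\setcounter{step}{-1}
\begin{step}[The model geodesic]\label{st:model}
Fix a point of $\Omega$, a number $r>0$ and a unit vector $e$. Choose orthonormal coordinates in which the point is the origin and $e=(1,0,\ldots,0)$. By Lemma~\ref{lm:ext}, there is an admissible pair with
\[ \rho=\frac{9r}7,\qquad\varphi(x)=x_1^2-\frac27x_2^2 \]
near the origin. There $T_s$ is the linear map $\mathrm{diag}(1+2s,1-4s/7,1,\ldots,1)$, so that
\[ T_{1/4}=\mathrm{diag}\Big(\frac32,\frac67,1,\ldots,1\Big),\qquad T_1=\mathrm{diag}\Big(3,\frac37,1,\ldots,1\Big). \]
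Both determinants equal $9/7$. Hence, near the origin,
\begin{equation}\label{eq:baker}
\rho_{1/4}=\rho_1=r,\qquad T_1\circ T_{1/4}^{-1}=\mathrm{diag}\Big(2,\frac12,1,\ldots,1\Big).
\end{equation}

Let $\mathbf r:=(r,0,\ldots,0)\in J_l$ and $B(y,a):=A(y,\mathbf r,e,a)$. For $s\in\{1/4,1\}$ we have $\xi_s=e/(1+2s)$ and $b_s=sr\chi/(1+2s)$ near the origin. By Definition~\ref{df:exc}(a), the integrand of $X_s(\chi)$ at $y=T_s(x)$ is therefore $B(y,a_s(x))$, where
\begin{equation}\label{eq:amp}
a_s(x):=\frac{sr\chi(x)}{(1+2s)^{l+1}},\qquad\text{and thus}\qquad a_1=2^{1-l}a_{1/4}.
\end{equation}

For $F=|\nabla\rho|^2$, say, we have $l=1$ and $B(y,a)=a^2/2$. Then $X_{1/4}(\chi)=X_1(\chi)$ for $\chi$ supported near the origin, and \eqref{eq:key} fails for large $\chi$. In general $B$ depends on $y$, with no uniformity as $a\to\infty$. We must therefore make the two regions of integration coincide.
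\end{step}

\begin{step}[Constant densities]\label{st:const}
We use the two branches of the baker's transformation of a small cube $Q:=[0,\lambda]^n$. The linear map in \eqref{eq:baker} sends $Q\cap\{x_1\le\lambda/2\}$ onto $Q\cap\{x_2\le\lambda/2\}$. Given $a\in\R$, let $\chi$ be the multiple of the indicator function of $T_{1/4}^{-1}(Q\cap\{x_1\le\lambda/2\})$ for which $a_{1/4}=a$ on that set. Since $B$ is nondecreasing in $|a|$, \eqref{eq:key} and \eqref{eq:amp} give
\[ \int_{Q\cap\{y_1\le\lambda/2\}}B(y,a)\,dy\le\frac14\int_{Q\cap\{y_2\le\lambda/2\}}B(y,a)\,dy+C. \]

Next replace $\varphi$ by $\varphi(\cdot-q)$, where $q:=(\lambda,\lambda,0,\ldots,0)$. If $\lambda$ is small, then the new pair is admissible, and the computation of Step~\ref{st:model} holds on all the relevant sets with $q$ as the centre. The corresponding map sends $Q\cap\{x_1\ge\lambda/2\}$ onto $Q\cap\{x_2\ge\lambda/2\}$. Hence
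\[ \int_{Q\cap\{y_1\ge\lambda/2\}}B(y,a)\,dy\le\frac14\int_{Q\cap\{y_2\ge\lambda/2\}}B(y,a)\,dy+C', \]
where $C'$ is also independent of $a$. Adding the two inequalities, we find
\[ \frac34\int_QB(y,a)\,dy\le C+C'\qquad\text{for all }a\in\R. \]

The left hand side is a convex function of $a\in\R$ which is bounded above and vanishes at $0$. So it vanishes identically. As $B$ is continuous and nonnegative, $B(0,a)=0$. The point, $r$ and $e$ were arbitrary, and we conclude that
\begin{equation}\label{eq:const}
A(y,\mathbf r,\xi,a)=0\qquad\text{for all }y\in\Omega,\ r>0,\ \xi\in\R^n,\ a\in\R.
\end{equation}
\end{step}

\begin{step}[General jets]\label{st:jets}
Fix a point of $\Omega$, again taken as the origin, a jet $z\in J_l$ and $\xi\ne0$. We place $z$ in the interior of a geodesic whose final density is locally constant.

Let $\bar\rho$ be a polynomial with $j^l\bar\rho(0)=z$. Consider the Cauchy problem
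\[ \det D^2\Psi=\bar\rho,\qquad\Psi=\frac12\sum_{i=2}^nx_i^2\quad\text{and}\quad\del_1\Psi=0\quad\text{on }\{x_1=0\}. \]
The equation is affine in $\del_1^2\Psi$, with coefficient $1$ on the initial data. By the Cauchy--Kovalevskaya theorem, it has an analytic solution near the origin. This solution satisfies $\Psi(0)=0$, $\nabla\Psi(0)=0$ and $D^2\Psi(0)=\mathrm{diag}(z_0,1,\ldots,1)>0$.

Lemma~\ref{lm:ext} gives an admissible pair which equals $(\bar\rho,\Psi-|x|^2/2)$ near the origin. Its maps fix the origin, and its final density equals $1$ nearby. Extend this geodesic to $[-\ve,1]$ for a small $\ve>0$, and reparametrize it on $[0,1]$ by means of \eqref{eq:restart}. With $\kappa:=\ve/(1+\ve)$, we obtain an admissible pair such that $T_s(0)=0$ for all $s$ and
\[ \rho_\kappa=\bar\rho,\qquad\rho_1=1\qquad\text{near the origin}. \]

Let $e$ be the unit vector in the direction of $M_\kappa(0)\xi$. Let $\chi$ be smooth, supported in a small neighbourhood of the origin, with $\chi(0)=1$. By \eqref{eq:const} we have $X_1(a\chi)=0$ for all $a$, so \eqref{eq:key} gives $X_\kappa(a\chi)\le C$. Convexity in $a$ again implies $X_\kappa(a\chi)=0$. The integrand is continuous and nonnegative, and so it vanishes at the origin. There $\xi_\kappa(0)$ is a positive multiple of $\xi$, and $b_\kappa(0)>0$. Thus $A(0,z,\xi,\cdot)\equiv0$, which proves Proposition~\ref{pr:zero}.\qed
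\end{step}

\begin{step}[Proof of Theorems~\ref{th:main} and \ref{th:cont}]
Let $F$ be continuous. By Propositions~\ref{pr:cont} and \ref{pr:zero}, each function $f(a)=F(x,z+a\xi^{\otimes k})$ is convex and satisfies $\widehat f\equiv0$. Hence it is affine. For $k=1$, this says that $F$ is affine on every line in the gradient variable, and so it is affine in that variable. This proves Theorem~\ref{th:cont}.

Let $F$ be smooth, and suppose that $\Lambda$ depends on some derivative of $\rho$. By Propositions~\ref{pr:smooth} and \ref{pr:zero}, the functions $f_{x,z,\xi}$ of Proposition~\ref{pr:smooth} are affine. Then $\sigma(x,z;\xi)=f_{x,z,\xi}''(0)$ vanishes identically, which contradicts the choice of $l$. Therefore $\Lambda=\Lambda(x,z_0)$. Put
\[ U(x,r):=\int_1^r\Lambda(x,r')\,dr'. \]
The functionals \eqref{eq:E} defined by $F$ and by $U$ have the same first variation on the convex set $\cD$, and both vanish at $\rho_*$. Hence they coincide. If $F$ is independent of $x$, then so are $\Lambda$ and $U$. This proves Theorem~\ref{th:main}.\qed
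\end{step}

\section{Applications}\label{sc:appl}

\subsection{Non-contraction of gradient flows}

Let $F$ be smooth, so that $\delta E/\delta\rho=\Lambda[\rho]$. By a \emph{family of solutions} of \eqref{eq:flow} we mean a choice, for each $\rho\in\cD$, of a curve $(\mu_t^\rho)_{t\in[0,t_\rho)}$ in $\cP_2(\R^n)$ starting from $\rho$ such that
\begin{equation}\label{eq:weak}
\frac d{dt}\Big|_{t=0+}\int\zeta\,d\mu_t^\rho=-\int\ip{\nabla\zeta}{\nabla\Lambda[\rho]}\rho\,dx\qquad\text{for all }\zeta\in C_c^\infty(\Omega).
\end{equation}
Solutions which are smooth in $\Omega$ up to $t=0$ satisfy \eqref{eq:weak}, whatever the boundary conditions. The family is \emph{$K$-contractive} if, for all $\rho,\rho'\in\cD$, we have $W_2(\mu_t^\rho,\mu_t^{\rho'})\le e^{-Kt}W_2(\rho,\rho')$ for small $t$. As in \cite[Theorem~3.2]{OS}, we differentiate this inequality at $t=0$.

\begin{proof}[Proof of Corollary~\ref{cr:flow}]
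Suppose that a $K$-contractive family exists, and let $(\rho,\varphi)$ be admissible. The function $x\mapsto\varphi(x)+|x-y|^2/2$ is convex and has a critical point at $T_1^{-1}(y)$. Hence $\varphi_1(y)-\varphi(x)\le|x-y|^2/2$, with equality for $y=T_1(x)$. It follows that
\[ \int\varphi_1\,d\mu_t^{\rho_1}-\int\varphi\,d\mu_t^{\rho_0}\le\frac12W_2(\mu_t^{\rho_0},\mu_t^{\rho_1})^2\le\frac12e^{-2Kt}W^2, \]
with equalities at $t=0$.

Put $u(s):=E(\rho_s)$, so that $u'(s)=\int\ip{\nabla\varphi_s}{\nabla\Lambda[\rho_s]}\rho_s\,dx$. Differentiating at $t=0$ and using \eqref{eq:weak}, we obtain $u'(1)-u'(0)\ge KW^2$. Applied to the segments \eqref{eq:restart}, this gives $u'(s')-u'(s)\ge K(s'-s)W^2$ for $s<s'$. Thus $E$ is $K$-convex. By the proof of Theorem~\ref{th:main}, $\Lambda$ depends only on $x$ and $\rho$, so \eqref{eq:flow} has order at most two.
\end{proof}

\subsection{Other exponents and Minkowski norms}

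For translation invariant functionals, changing the transport cost does not help. The proof uses another device from \cite[Section~6]{OS}: one moves the two measures far apart, so that only one direction of the norm is seen. Let $\|\cdot\|$ be a smooth Minkowski norm, that is, a positively homogeneous function which is positive and smooth away from the origin and whose square has positive definite Hessian there.

\begin{corollary}
Let $1<p<\infty$, let $\mu_*$ have finite $p$-th moment, and let $F$ be smooth. Suppose that $E$ extends to a translation invariant functional on $\cP_p(\R^n)$ which is convex along the displacement interpolations for the cost $\|y-x\|^p$. Then the conclusion of Theorem~\ref{th:main} holds.
\end{corollary}

\begin{proof}
Put $c:=\|\cdot\|^p$ and fix $v\ne0$. After a linear change of coordinates we may assume $D^2c(v)=I$. As $R\to\infty$, the convex functions
\[ c_R(w):=R^2\big\{c(v+w/R)-c(v)-\ip{\nabla c(v)}{w}/R\big\} \]
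converge to $|w|^2/2$, together with all derivatives, on bounded sets. Given an admissible pair $(\rho,\varphi)$, set $S_R:=\mathrm{id}+(\nabla c_R)^{-1}\circ\nabla\varphi$. This map is the identity outside $\supp\varphi$, and it converges smoothly to $T_1$.

For large $R$ and $y=S_R(x)$, the point $x$ minimizes $x'\mapsto\varphi(x')+c_R(y-x')$. To see this, fix $d>\sup|\nabla\varphi|$ with $d^2>4\sup|\varphi|$. Outside $B(y,d)$ the function exceeds its value at $y$, by the convexity of $c_R$. Inside $B(y,d)$ it is strictly convex and has $x$ as a critical point.

Hence the graph of $S_R$ is $c_R$-cyclically monotone. By the homogeneity of $c$, the graph of $S_R+Rv$ is $c$-cyclically monotone, so this map is optimal. Its displacement interpolation consists of translates of $((1-s)\,\mathrm{id}+sS_R)_\sharp\rho\in\cD$. Therefore $E$ is convex along the latter curve. Letting $R\to\infty$, we see that $E$ is $0$-convex in the sense of Definition~\ref{df:conv}, and Theorem~\ref{th:main} applies.
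\end{proof}

\renewcommand{\thesection}{\Alph{section}}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}
\section*{Appendix: Convexity under a smallness constraint}

The proof of Proposition~\ref{pr:zero} uses large deformations and ripples of large amplitude. We show that no argument confined to a small neighbourhood of a constant density could replace it. This also gives, in every dimension, a displacement convex functional which involves derivatives but is not of the form \eqref{eq:intro}. The idea of restricting convexity to sublevel sets was used in dimension one by Kamalinejad \cite{Ka}.

\begin{proposition}
Let $k>n/2$ be an integer, and put $E(\rho):=\int_{\T^n}|D^k\rho|^2\,dx$ for probability densities $\rho\in H^k(\T^n)$, where $\T^n=\R^n/\mathbb Z^n$. For small $\ve>0$, the functional which equals $E$ on $\{E\le\ve^2\}$ and $+\infty$ elsewhere is convex along the geodesics of $(\cP_2(\T^n),W_2)$.
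\end{proposition}

\begin{proof}
Recall that $H^k$ is an algebra which embeds compactly in $C^0$, and that multiplication $H^k\times H^j\to H^j$ is bounded for $0\le j\le k$. Moreover, composition with $T=\mathrm{id}+\nabla\varphi$ is uniformly bounded on $H^k$ when $\|\varphi\|_{H^{k+2}}$ is small (see \cite{IKT}).

Let $E(\rho_0),E(\rho_1)\le\ve^2$, so that $\|\rho_i-1\|_{H^k}=O(\ve)$. Write $\det(I+S)=1+\tr S+N(S)$. Let $\Gamma(\varphi)$ be the function of mean zero whose Laplacian equals $\rho_0/(\rho_1\circ T)-N(D^2\varphi)$ up to a constant. For small $\varphi$ we have
\[ \|\Gamma(\varphi)\|_{H^{k+2}}\le C\big(\ve+\|\varphi\|_{H^{k+2}}^2\big). \]
So $\Gamma$ preserves the closed ball of radius $2C\ve$ in $H^{k+2}$ if $\ve$ is small. This ball is convex and compact in $C^2$. The map $\Gamma$ is continuous on it from $C^2$ to $H^2$, and hence to $C^2$ by compactness. Schauder's theorem gives a fixed point $\varphi$, which satisfies $\det DT=\rho_0/(\rho_1\circ T)+c$ for a constant $c$. Multiplying by $\rho_1\circ T$ and integrating shows that $c=0$. Thus $T_\sharp\rho_0=\rho_1$. As $I+D^2\varphi>0$, the curve $\rho_s=(T_s)_\sharp\rho_0$ is the unique minimal geodesic (\cite{Co}).

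By \eqref{eq:chain}, we have $E(\rho_s)=\Phi(\rho_0-1,sD^2\varphi)$, where
\[ \Phi(f,S):=\int_{\T^n}\Big|\big((I+S)^{-1}\nabla\big)^k\frac{1+f}{\det(I+S)}\Big|^2\det(I+S)\,dx. \]
The multiplication properties above show that $\Phi$ is smooth near the origin of $H^k\times H^k$, and
\[ \del_S^2\Phi(0,0)(S,S)=2\int_{\T^n}|D^k\tr S|^2\,dx. \]
For $S=D^2\varphi$, Fourier series show that this is at least $c'\|S\|_{H^k}^2$ with $c'=c'(n,k)>0$. By the continuity of $\del_S^2\Phi$, the function $E(\rho_s)$ is convex on $[0,1]$ if $\ve$ is small. In particular it remains at most $\ve^2$, which completes the proof.
\end{proof}

\end{document}
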